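\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[A Liouville theorem for 2-local maps]{A Liouville theorem for 2-local maps and weak$^\ast$-2-local derivations on von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, on vector spaces of any dimension in characteristic zero, local linear maps of rank one are the only obstruction to the linearity of 2-local maps. We then consider arbitrary maps $\Delta$ from a unital algebra $\A$ into a bimodule such that $a(\Delta(x)-\Delta(y))b=0$ whenever $a(x-y)=(x-y)b=0$. All such maps have the form $c_0+c_1x+D(x)+xc_2x$, with $D$ a derivation, if and only if the ring $\A$ is zero product determined and has no nonzero commutative quotient. As an application, every weak$^\ast$-2-local derivation on an arbitrary von Neumann algebra is a derivation.
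\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an algebra and let $X$ be an $\A$-bimodule. A \textit{derivation} is a linear map $D:\A\to X$ with $D(xy)=D(x)y+xD(y)$. It is \textit{inner} if $D(x)=[m,x]=mx-xm$ for some $m\in X$. A linear map which agrees with some derivation at each point is a \textit{local derivation}. A map, not assumed to be linear, which agrees with some derivation at each pair of points is a \textit{2-local derivation}.

Local derivations go back to Kadison \cite{Kad} and Larson and Sourour \cite{LS}, and Johnson \cite{Joh} described them on all $C^\ast$-algebras. This linear theory has a common algebraic basis in the notion of a zero product determined algebra \cite{Bre07,Bre21}.

The 2-local theory has advanced one class of algebras at a time. \v{S}emrl \cite{Sem} proved that 2-local derivations on $B(H)$ are derivations when $H$ is separable and infinite-dimensional. Ayupov and Kudaybergenov obtained the same conclusion for von Neumann algebras by a Gleason type theorem \cite{AK1}. By matrix computations they also obtained it for $AW^\ast$-algebras and for $M_{2^n}(\mathcal B)$, $n\geq2$, where $\mathcal B$ is a unital semi-prime Banach algebra with only inner derivations \cite{AK2}. Further matrix algebras were treated in \cite{HLAH}, semisimple Lie algebras in \cite{AKR}, and some finite-dimensional Jordan algebras in \cite{AAUN}. On the other hand, the upper triangular $2\times2$-matrices admit nonlinear 2-local derivations \cite{ZL}.

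Niazi and Peralta \cite{NP} weakened the definition as follows. A map $\Delta$ on a $C^\ast$-algebra $\A$ is a \textit{weak-2-local derivation} if for all $x,y\in\A$ and $\varphi\in\A^\ast$ there is a derivation $D$ such that $\varphi\circ\Delta$ and $\varphi\circ D$ agree at $x$ and $y$. If $\A$ is a von Neumann algebra and only normal functionals are used, $\Delta$ is a \textit{weak$^\ast$-2-local derivation}. Recently Tian and Xu \cite{TX} proved that weak-2-local derivations on $C^\ast$-algebras are derivations; for the 2-local case see also \cite{Gr}. They use irreducible representations, whose coefficients need not be normal. The weak$^\ast$ problem was solved for semifinite von Neumann algebras by Yang and Hou (see \cite[Section 1]{TX}), which leaves type III.

In this paper we derive the 2-local theory from the linear one. All the conditions above say, among other things, that certain functionals annihilate $\Delta(x)-\Delta(y)$, the functionals depending only on $x-y$. In Section 2 we prove that all solutions of such a system are locally polynomial if and only if it has no linear solution of rank one (Theorem~\ref{rank}). In that case all homogeneous solutions are linear. No multiplication or topology is involved. For instance, we deduce that 2-local derivations on finite-dimensional complex perfect Lie algebras are linear.

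In Section 3 we turn to associative algebras. We call a map $\Delta:\A\to X$ \textit{conformal} if
\begin{equation}\label{conf}
a(x-y)=(x-y)b=0\quad\Longrightarrow\quad a\bigl(\Delta(x)-\Delta(y)\bigr)b=0
\end{equation}
for all $a,b,x,y\in\A$. On $M_2(\mathbb C)$ this says that the vector field $\Delta$ infinitesimally preserves the cones $\det(x-y)=0$. Every kind of 2-local derivation mentioned above is conformal. So is every \textit{Riccati map}
\begin{equation}\label{ric}
\Delta(x)=c_0+c_1x+D(x)+xc_2x,
\end{equation}
where $c_0,c_1,c_2\in X$ and $D$ is an additive derivation. Theorem~\ref{main} determines the algebras which have no other conformal maps. Neither homogeneity nor continuity is assumed.

In Section 4 we apply this to operator algebras. In particular, any map $\Delta$ on a von Neumann algebra $M$ such that
$$
\Delta(x)-\Delta(y)\in\overline{[M,x-y]}^{\,w^\ast}\qquad(x,y\in M)
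$$
is the sum of a constant and an inner derivation. This is an analogue for derivations of the Kowalski--S{\l}odkowski theorem \cite{KS}, and it solves the weak$^\ast$ problem.

Several earlier ideas are used. Theorem~\ref{rank} is a counterpart, for functions with no regularity, of the rank one criterion for differential systems of finite type \cite{GQS}. Its proof uses annihilator ideals in a group algebra, as in spectral analysis on discrete groups \cite{LSz}. Quadratic vector fields are familiar from Liouville's theorem on conformal maps and its version for smooth maps on Jordan algebras \cite{Ber}. For additive maps, condition \eqref{conf} and the argument of Lemma~\ref{one} come from Bre\v{s}ar's work \cite{Bre07,Bre21}.

\section{2-local maps on vector spaces}

Let $V,E,Y$ be vector spaces over a field $\F$ of characteristic zero. A prime denotes the algebraic dual. A function $f:V\to Y$ is \textit{locally polynomial} if, for all $z_1,\dots,z_r\in V$, the function $f(t_1z_1+\dots+t_rz_r)$ of $(t_1,\dots,t_r)\in\Q^r$ is a polynomial with coefficients in $Y$.

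Fix a set $\Gamma\subset V\times E$ such that $(tz,e)\in\Gamma$ whenever $(z,e)\in\Gamma$ and $t\in\F$. We say that $\Delta:V\to\operatorname{Hom}(E,Y)$ is a \textit{$\Gamma$-map} if
$$
\Delta(x+z)(e)=\Delta(x)(e)\qquad\text{for all }x\in V,\ (z,e)\in\Gamma.
$$
For $\lambda\in V'$ and $w\in E'$, the linear map $\lambda\otimes w:z\mapsto\lambda(z)w$ is a $\Gamma$-map exactly when $\lambda(z)w(e)=0$ for all $(z,e)\in\Gamma$.

The principal result of this section is the following.

\begin{theorem}\label{rank}
For $e_0\in E$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $w(e_0)=0$ whenever $\lambda\neq0$ and $\lambda\otimes w$ is a $\Gamma$-map;
\item[(ii)] for every $Y$ and every $\Gamma$-map $\Delta:V\to\operatorname{Hom}(E,Y)$, the function $f(x)=\Delta(x)(e_0)$ is locally polynomial.
\end{enumerate}
If they hold and $\Delta(tx)=t\Delta(x)$ for all $t\in\F$, $x\in V$, then $f$ is linear.
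\end{theorem}

Let $\Q[V]$ be the group algebra of the additive group of $V$. It is commutative and acts on functions by translations, $(\tau_zf)(x)=f(x+z)$. Put $\partial_z=\tau_z-1$.

\begin{lemma}\label{newton}
Suppose that for each $z\in V$ there is $n$ with $\partial_z^nf=0$. Then $f$ is locally polynomial.
\end{lemma}

\begin{proof}
On the span of the translates of $f$ each $\partial_z$ is nilpotent. There we have $\tau_{kz}=\sum_j\binom kj\partial_z^j$ for all $k\in\mathbb Z$, with a number of terms independent of $k$. Apply this to $z_1/m,\dots,z_r/m$. It follows that $f(\sum t_iz_i)$ agrees with a polynomial $p_m$ on $m^{-1}\mathbb Z^r$. The polynomials $p_m$ agree on $\mathbb Z^r$, so they are all equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank}]
(i)$\Rightarrow$(ii). Let $\mathfrak a\subset\Q[V]$ be the ideal of all elements annihilating $f$, and let $\mathfrak p$ be a prime ideal containing $\mathfrak a$. Since $\partial_{z+z'}=\partial_z+\partial_{z'}+\partial_z\partial_{z'}$, the set
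$$
L=\{z\in V:\ \partial_{tz}\in\mathfrak p\text{ for all }t\in\F\}
$$
is a linear subspace. We claim that $L=V$.

If not, take a nonzero $\lambda\in V'$ vanishing on $L$ and put
$$
E_\lambda=\operatorname{span}\{e:\ (z,e)\in\Gamma\text{ for some $z$ with }\lambda(z)\neq0\}.
$$
If $w\in E'$ vanishes on $E_\lambda$, then $\lambda\otimes w$ is a $\Gamma$-map, so $w(e_0)=0$. Therefore $e_0\in E_\lambda$, and we can write
$$
e_0=\sum_{i=1}^r\alpha_ie_i,\qquad \alpha_i\in\F,\quad (z_i,e_i)\in\Gamma,\quad z_i\notin L.
$$
After rescaling $z_i$ we may assume that $\partial_{z_i}\notin\mathfrak p$. The operator $\partial_{z_i}$ annihilates the function $x\mapsto\Delta(x)(e_i)$. Hence $\partial_{z_1}\cdots\partial_{z_r}\in\mathfrak a\subset\mathfrak p$, which is impossible because $\mathfrak p$ is prime. This proves the claim.

Thus every $\partial_z$ lies in all prime ideals containing $\mathfrak a$, and so some power of it lies in $\mathfrak a$. Now Lemma~\ref{newton} applies.

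(ii)$\Rightarrow$(i). Let $\lambda\otimes w$ be a $\Gamma$-map with $\lambda\ne0$. Put $\Delta(x)=w$ if $\lambda(x)\neq0$, and $\Delta(x)=0$ otherwise. For $(z,e)\in\Gamma$ either $\lambda(z)=0$ or $w(e)=0$, so $\Delta$ is a $\Gamma$-map. If $\lambda(x)\ne0$, the function $t\mapsto\Delta(tx)(e_0)$ is a polynomial only when $w(e_0)=0$.

Finally, if $\Delta$ is homogeneous, the polynomial $f(t_1x+t_2y)$ is homogeneous of degree one. Hence $f(x+y)=f(x)+f(y)$.
\end{proof}

In finite dimensions the theorem takes a particularly simple form.

\begin{corollary}\label{fin}
Let $\A$ be a finite-dimensional algebra over $\F$, not necessarily associative. If $\A$ has no local derivation of rank one, then every 2-local derivation on $\A$ is linear.
\end{corollary}

\begin{proof}
Take $V=\A$, $E=\A'$, $Y=\F$, and let $\Gamma$ consist of the pairs $(z,e)$ with $e(D(z))=0$ for all derivations $D$. The linear $\Gamma$-maps are the local derivations, and every 2-local derivation is a homogeneous $\Gamma$-map.
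\end{proof}

The proof works for any linear space of operators in place of the derivations. Note that on the upper triangular $2\times2$-matrices, where linearity fails, every nonzero derivation has rank one.

\begin{corollary}
Let $\mathfrak g$ be a finite-dimensional complex Lie algebra with $[\mathfrak g,\mathfrak g]=\mathfrak g$. Then every 2-local derivation on $\mathfrak g$ is linear.
\end{corollary}

\begin{proof}
Let $\mathfrak g=\mathfrak s\ltimes\mathfrak n$ be a Levi decomposition and $\mathfrak b$ a Borel subalgebra of $\mathfrak s$. Since $\mathfrak g$ is perfect, $\mathfrak n=[\mathfrak n,\mathfrak g]$, and $\mathfrak n$ acts nilpotently on $\mathfrak g$.

Suppose that local derivations of rank one exist. Up to scalars they form a projective variety, on which the connected solvable algebraic group with Lie algebra $\operatorname{ad}(\mathfrak b+\mathfrak n)$ acts by conjugation. By Borel's fixed point theorem there is a local derivation $\lambda\otimes w\ne0$ such that $\lambda$ and $w$ are eigenvectors for $\mathfrak b+\mathfrak n$.

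Then $\lambda$ vanishes on $[\mathfrak n,\mathfrak g]=\mathfrak n$ and is a highest weight vector of $\mathfrak s'$. So it is given, via the Killing form, by a highest root vector $e$ of a simple ideal of $\mathfrak s$. For an opposite root vector $f$ we have $\lambda(f)\neq0$, whence $w=D(f)$ for some derivation $D$. By Whitehead's lemma $D|_{\mathfrak s}:\mathfrak s\to\mathfrak g$ is inner, so $w\in[f,\mathfrak g]$. Also $[e,w]=0$. But in a finite-dimensional $\mathfrak{sl}_2$-module the kernel of $e$ meets the image of $f$ only in zero. This contradiction shows that Corollary~\ref{fin} applies.
\end{proof}

\section{2-local derivations on associative algebras}

In this section $\A$ is a nonzero unital associative algebra over $\Q$ and all bimodules are unital. Linearity refers to $\Q$, so it is the same as additivity. Real and complex algebras are included.

Following \cite{GT}, we call $r\in\A$ \textit{transferable} if $f(xr,y)=f(x,ry)$ for all $x,y\in\A$ and every bilinear map $f$ on $\A\times\A$ which vanishes on pairs with zero product. Transferable elements form a subring. The algebra is \textit{zero product determined} (as a ring) if all its elements are transferable.

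Riccati maps are conformal. Indeed, if $z=x-y$ and $az=zb=0$, then $aD(z)b=D(az)b-D(a)zb=0$, while $xc_2x-yc_2y=zc_2x+yc_2z$. Our main theorem concerns the converse.

\begin{theorem}\label{main}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] every conformal map from $\A$ into any $\A$-bimodule is a Riccati map;
\item[(ii)] $\A$ is zero product determined and has no nonzero commutative quotient.
\end{enumerate}
\end{theorem}

For applications we need a version relative to an ideal. Let $\mathcal C$ be the ideal generated by all elements $[[x,y],z]$. We call an ideal $J$ \textit{admissible} if $J\subset\mathcal C$ and all elements of $J$ are transferable. A bimodule $X$ is \textit{$J$-faithful} if, for $\xi\in X$, each of the equalities $J\xi=0$ and $\xi J=0$ implies $\xi=0$.

\begin{theorem}\label{ideal}
Let $J$ be an admissible ideal of $\A$ and let $X$ be a $J$-faithful bimodule. Then every conformal map $\Delta:\A\to X$ is a Riccati map.
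\end{theorem}

We prove Theorem~\ref{ideal} in two steps. First we describe the symmetric multilinear maps which are conformal in each variable. Then we reduce the general case to this one by Theorem~\ref{rank}. In Lemmata~\ref{one}--\ref{poly}, $J$ and $X$ are as in Theorem~\ref{ideal}.

\subsection{The case of multilinear maps}

\begin{lemma}\label{one}
If $T:\A\to X$ is linear and conformal, then
\begin{equation}\label{gen}
T(xy)=T(x)y+xT(y)-xT(1)y.
\end{equation}
Equivalently, $x\mapsto T(x)-T(1)x$ is a derivation.
\end{lemma}

\begin{proof}
Let $N$ be a right $\A$-module and let $G:N\to X$ be a linear map such that $mb=0$ implies $G(m)b=0$. We claim that $G$ is a module map. The map $(x,y)\mapsto G(mx)y$ vanishes on pairs with zero product, so $G(mr)=G(m)r$ for $m\in N$, $r\in J$. Hence $G(mx)r=G(mxr)=G(m)xr$ for all $x\in\A$, and the claim follows from faithfulness. The same holds for left modules.

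Fix $a\in\A$ and apply the claim to $G(x)=aT(x)$ on the right ideal $\{x:ax=0\}$. We find that $ax=0$ implies $a(T(xy)-T(x)y)=0$. Therefore, for fixed $y$, the map $x\mapsto T(xy)-T(x)y$ is a left module map. This is \eqref{gen}.
\end{proof}

Note that $\xi=0$ if $[x,z]\xi=0$ for all $x,z\in\A$. Indeed, the identity $[x,z]u=[x,zu]-z[x,u]$ shows that $\xi$ is annihilated by the commutator ideal, which contains $J$. The same is true on the other side.

\begin{lemma}\label{two}
Let $B:\A^2\to X$ be symmetric, bilinear and conformal in each variable. Then $B(x,z)=xcz+zcx$, where $c=\frac12B(1,1)$.
\end{lemma}

\begin{proof}
The map $(x,z)\mapsto xcz+zcx$ is conformal in each variable. Subtracting it, we may assume that $B(1,1)=0$, and we must show that $B=0$. By Lemma~\ref{one}, $d(x)=B(x,1)$ is a derivation and
$$
B(xy,v)=B(x,v)y+xB(y,v)-x\,d(v)\,y.
$$
As is usual for biderivations, we expand $B(xy,zw)$ in the two possible orders. Comparing the results gives
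$$
\bigl(B(x,z)-z\,d(x)-x\,d(z)\bigr)[w,y]+[x,z]\bigl(B(y,w)-d(y)w-d(w)y\bigr)=0.
$$
The first summand is symmetric in $x,z$ and the second is antisymmetric, so both vanish. Thus
$$
B(y,w)=d(y)w+d(w)y.
$$
For fixed $w$ the map $y\mapsto d(w)y$ is conformal. Hence so is $y\mapsto d(y)w$. The latter vanishes at $1$, and is therefore a derivation:
$$
d(xy)w=d(x)wy+x\,d(y)w.
$$
This means that $d(x)[y,w]=0$. So $d=0$ and $B=0$.
\end{proof}

\begin{lemma}\label{three}
Let $k\geq3$ and let $P:\A^k\to X$ be symmetric, multilinear and conformal in each variable. Then $P=0$.
\end{lemma}

\begin{proof}
By fixing $k-3$ variables we may assume that $k=3$. Lemma~\ref{two} gives
$$
P(x,z,w)=x\,c(w)\,z+z\,c(w)\,x,\qquad c(w)=\tfrac12P(1,1,w).
$$
Put $c=c(1)$. Then $2c(w)=P(w,1,1)=wc+cw$. The equality $P(x,z,1)=P(x,1,z)$ now becomes
$$
xcz+zcx=xzc+czx.
$$
In other words, the values of the derivation $d(z)=[c,z]$ commute with $\A$. Consequently $d(xy)=d(yx)$. For $u=[x,y]$ we get $d(zu)=d(z)u$, and since this element commutes with $\A$, we have $d(z)[u,w]=0$ for all $w$. As $d(z)$ commutes with $\A$, it follows that $d(z)\mathcal C=0$. Hence $d=0$.

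So $c$ commutes with $\A$ and $P(x,z,w)=c(xwz+zwx)$. Symmetry in $x,w$ gives $c[[x,w],z]=0$. Therefore $c\,\mathcal C=0$, and $c=0$.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{func}
Let $\mu,\nu\in\A'$ be nonzero functionals such that $\mu(x)\nu(y)=0$ whenever $xy=0$. Then both vanish on $J$.
\end{lemma}

\begin{proof}
For $r\in J$ we have $\mu(xr)\nu(y)=\mu(x)\nu(ry)$. So there is $\chi(r)\in\Q$ such that
$$
\mu(xr)=\chi(r)\mu(x),\qquad \nu(ry)=\chi(r)\nu(y)\qquad(x,y\in\A).
$$
The map $\chi:J\to\Q$ is linear and multiplicative. If $\chi(r_0)=1$ for some $r_0$, then $x\mapsto\chi(xr_0)$ is a homomorphism $\A\to\Q$ extending $\chi$. It vanishes on $\mathcal C\supset J$, which is a contradiction. Thus $\chi=0$, and we put $x=y=1$.
\end{proof}

\begin{lemma}\label{poly}
If $\Delta:\A\to X$ is conformal and $a_0,b_0\in J$, then $x\mapsto a_0\Delta(x)b_0$ is locally polynomial.
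\end{lemma}

\begin{proof}
Take $\F=\Q$, $V=\A$, $E=\A\otimes\A$, $Y=X$ and
$$
\Gamma=\{(z,a\otimes b):\ az=zb=0\}.
$$
If $\Delta(x)$ is regarded as the map $a\otimes b\mapsto a\Delta(x)b$, then $\Delta$ is a $\Gamma$-map. We check condition (i) of Theorem~\ref{rank} for $e_0=a_0\otimes b_0$.

Let $\lambda\neq0$ and let $\lambda\otimes w$ be a $\Gamma$-map. Fix $a,z$ with $az=0$, and put $\mu(x)=\lambda(zx)$, $\nu(y)=w(a\otimes y)$. If $xy=0$, then $(zx,a\otimes y)\in\Gamma$, so $\mu(x)\nu(y)=0$. By Lemma~\ref{func}, $\mu(1)\nu(b_0)=0$. We have shown that
$$
w(a\otimes b_0)\lambda(z)=0\qquad\text{whenever }az=0.
$$
A second application of Lemma~\ref{func} gives $w(a_0\otimes b_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ideal}]
We first enlarge $X$ so that it contains the Taylor coefficients of $\Delta$. Let $\widehat X$ be the space of bilinear maps $\xi:J\times J\to X$ such that $\xi(xa,by)=x\xi(a,b)y$ for all $x,y\in\A$. It is a bimodule under
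$$
(x\xi y)(a,b)=\xi(ax,yb).
$$
Since $X$ is $J$-faithful, sending $\eta\in X$ to $(a,b)\mapsto a\eta b$ embeds $X$ into $\widehat X$ as a subbimodule. If $J\xi=0$, then $a\xi(r,b)=(r\xi)(a,b)=0$ for all $a,r,b\in J$, so $\xi=0$. The other side is similar, and hence $\widehat X$ is $J$-faithful.

By Lemma~\ref{poly} we may define $P_k:\A^k\to\widehat X$, $k\geq1$, by letting $P_k(z_1,\dots,z_k)(a,b)$ be the coefficient of $t_1\cdots t_k$ in
$$
a\,\Delta(t_1z_1+\dots+t_kz_k)\,b.
$$
On every finite-dimensional subspace of $\A$ this is the $k$-th derivative at zero of a polynomial map. So $P_k$ is symmetric and multilinear, and
\begin{equation}\label{taylor}
a\Delta(x)b=a\Delta(0)b+\sum_{k\geq1}\frac1{k!}P_k(x,\dots,x)(a,b),
\end{equation}
with finitely many nonzero terms. If $uz_1=z_1v=0$, then $au\,\Delta(\sum t_iz_i)\,vb$ does not depend on $t_1$. Hence $uP_k(z_1,\dots,z_k)v=0$, that is, $P_k$ is conformal in each variable.

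Apply Lemmata~\ref{one}--\ref{three} with $\widehat X$ in place of $X$. By \eqref{taylor}, $\Delta$ has the form \eqref{ric} with $c_0=\Delta(0)$, $c_1,c_2\in\widehat X$ and a derivation $D:\A\to\widehat X$. The equalities $\Delta(\pm1)=c_0\pm c_1+c_2$ show that $c_1,c_2\in X$. Then $D$ also takes its values in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(ii)$\Rightarrow$(i). It suffices to show that $\mathcal C=\A$, for then Theorem~\ref{ideal} applies with $J=\A$. If $\mathcal C\neq\A$, then $\A$ has a simple quotient in which all commutators are central. There $[x,y]$ and $x[x,y]=[x,xy]$ are central, so $[x,y]^2=[x[x,y],y]=0$. The center of a simple unital ring is a field. Hence this quotient is commutative, contrary to (ii).

(i)$\Rightarrow$(ii). Suppose that $\pi:\A\to K$ is a nonzero commutative quotient. The map $x\mapsto\pi(x)^3$ into the bimodule $K$ is conformal. It is not a Riccati map, because Riccati maps have degree at most two on $\Q1$. So there is no such quotient, and in particular $\A\neq\Q1$.

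Let $f$ be a bilinear functional vanishing on pairs with zero product. Consider the bimodule $\A\otimes\A'$ with $x(u\otimes\varphi)y=xu\otimes\varphi(y\,\cdot)$. The linear map $T(z)=1\otimes f(z,\cdot)$ is conformal, since $zb=0$ implies $T(z)b=0$. A linear Riccati map satisfies \eqref{gen}, which here reads
$$
1\otimes\bigl(f(xy,\cdot)-f(x,y\,\cdot)\bigr)=x\otimes\bigl(f(y,\cdot)-f(1,y\,\cdot)\bigr).
$$
Taking $x\notin\Q1$ we get $f(y,v)=f(1,yv)$ for all $y,v$. The same identity for vector-valued $f$ follows by composing with functionals. Thus $\A$ is zero product determined.
\end{proof}

\begin{corollary}\label{ks}
Let $J$ and $X$ be as in Theorem~\ref{ideal}. Give $X$ any Hausdorff topology in which the maps $\xi\mapsto a\xi b$ are continuous, for example the discrete one. Suppose that $\Delta:\A\to X$ satisfies
$$
\Delta(x)-\Delta(y)\in\overline{\{D(x-y):\ D:\A\to X\text{ is a derivation}\}}\qquad(x,y\in\A).
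$$
Then $\Delta-\Delta(0)$ is a derivation. If $\A$ and $X$ are defined over $\F$ and only $\F$-linear derivations are allowed in the hypothesis, then $\Delta-\Delta(0)$ is $\F$-linear.
\end{corollary}

\begin{proof}
The set $\{\xi:a\xi b=0\}$ is closed, so $\Delta$ is conformal and has the form \eqref{ric}. Since derivations vanish at $1$, we have $\Delta(\pm1)=\Delta(0)$. Hence $c_1=c_2=0$. In the $\F$-linear case the derivation $\Delta-\Delta(0)$ vanishes on $\F1$, and so it is $\F$-linear.
\end{proof}

It remains to produce admissible ideals. A \textit{scale} in $\A$ is a family $(p_t)_{t\in\Q}$ such that $p_sp_t=p_tp_s=p_s$ for $s<t$. Every idempotent gives a constant scale. Let $\mathcal N$ be the union of the sets $p_s\A(1-p_t)$ over all scales and all $s<t$. Since $(1-p_{-t})$ is again a scale, $\mathcal N$ also contains the sets $(1-p_t)\A p_s$. Denote by $J(\A)$ the subring, not necessarily unital, generated by $\mathcal N$.

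\begin{lemma}\label{scale}
$J(\A)$ is an admissible ideal.
\end{lemma}

\begin{proof}
Let $n\in p_s\A(1-p_t)$. Choose $s<u<v<t$ and put $h=p_u$, $b=1-p_v$. Then
$$
hn=n=nb,\qquad hb=bh=0,\qquad nh=n^2=0.
$$
For $x\in\A$ we have
$$
xn=(1-b)xn+(bxh)n,\qquad nx=nx(1-h)+n(bxh).
$$
The elements $(1-b)xn$, $nx(1-h)$ and $bxh$ lie in $\mathcal N$, so $J(\A)$ is an ideal. Next, $n=[[n,h],h]\in\mathcal C$.

Finally, let a bilinear map $f$ vanish on pairs with zero product. Since $(h-n)(b+n)=hb=n^2=0$, we get $f(xh,ny)=f(xn,by)$. Since $(1-h)n=n(1-b)=0$, this is the same as $f(x,ny)=f(xn,y)$. Thus $n$ is transferable.
\end{proof}

\begin{corollary}\label{ex}
Every conformal map $\A\to X$ is a Riccati map, and every 2-local derivation $\A\to X$ is a derivation, in each of the following cases:
\begin{enumerate}
\item[(a)] $\A$ is prime and has an idempotent $e\neq0,1$, and $X=\A$;
\item[(b)] $\A$ is simple and has an idempotent $e\neq0,1$, and $X$ is arbitrary;
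\item[(c)] $\A=M_n(\mathcal B)$, where $n\geq2$ and $\mathcal B$ is any unital $\Q$-algebra, and $X$ is arbitrary.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) and (b) we have $0\neq e\A(1-e)\subset J(\A)$. In (c) the ideal $J(\A)$ contains the matrix unit $e_{1,2}$, so it equals $\A$. In all cases $X$ is $J(\A)$-faithful.
\end{proof}

In particular, \cite[Problem 2.17]{AK2} has a positive answer. Condition \eqref{conf} is vacuous on an algebra without zero divisors, so the results of this section do not settle the following question.

\begin{problem}
Is every 2-local derivation on a semi-prime Banach algebra a derivation?
\end{problem}

\section{An application to operator algebras}

The following theorem is the main result of this section.

\begin{theorem}\label{vn}
Let $M$ be a von Neumann algebra and let $\A$ be a weak$^\ast$ dense $C^\ast$-subalgebra of $M$. Suppose that a map $\Delta:\A\to M$ satisfies
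\begin{equation}\label{range}
\Delta(x)-\Delta(y)\in\overline{[M,x-y]}^{\,w^\ast}\qquad(x,y\in\A).
\end{equation}
Then $\Delta-\Delta(0)$ is a complex linear derivation. In particular, every weak$^\ast$-2-local derivation on an arbitrary von Neumann algebra is an inner derivation.
\end{theorem}

We need one lemma, which lets scales take the place of projections. The zero product properties of $C^\ast$-algebras that it yields are close to the results in \cite{Bre21} and to work of Gardella and Thiel, and we claim no novelty for them.

\begin{lemma}\label{cstar}
If $\A$ is a unital $C^\ast$-algebra, then $\A/\overline{J(\A)}$ is commutative.
\end{lemma}

\begin{proof}
Otherwise some irreducible representation $\pi$ of dimension at least two vanishes on $J(\A)$. Take a self-adjoint $k\in\A$ such that the spectrum of $\pi(k)$ contains two points $\alpha<\beta$. Choose pairwise disjoint closed intervals $I_t\subset(\alpha,\beta)$, $t\in\Q$, of positive length and ordered like $\Q$. The closures of the gaps of a Cantor set will do.

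Let $f_t$ be a continuous function equal to $1$ to the left of $I_t$ and to $0$ to its right. Then $p_t=f_t(k)$ is a scale, and $\pi(p_0)\neq0$, $\pi(1-p_1)\neq0$. By irreducibility $\pi(p_0\A(1-p_1))\neq0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vn}]
We may assume that $\Delta(0)=0$. If $\A$ does not contain the unit of $M$, extend $\Delta$ to $\A+\mathbb C1$ by $\Delta(x+t1)=\Delta(x)$. This preserves \eqref{range}, so we may also assume that $1\in\A$.

The weak$^\ast$ closure of $J(\A)$ is an ideal $zM$, where $z$ is a central projection. The bimodule $X=zM$ is $J(\A)$-faithful. By Lemma~\ref{cstar} the algebra $(1-z)\A$ is commutative, and hence so is $(1-z)M$. Thus all commutators of $M$ lie in $X$, and by \eqref{range} so do all values of $\Delta$. The first assertion now follows from Lemma~\ref{scale} and Corollary~\ref{ks}, applied with the weak$^\ast$ topology.

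Let $\Delta$ be a weak$^\ast$-2-local derivation on $M$. Clearly $\Delta(0)=0$. All derivations on $M$ are inner \cite[Theorem 4.1.6]{Sak}. So every normal functional which vanishes on $[M,x-y]$ vanishes at $\Delta(x)-\Delta(y)$, and the Hahn--Banach theorem gives \eqref{range}. Therefore $\Delta$ is a derivation, and it is inner.
\end{proof}

The case $M=\A^{\ast\ast}$ contains the theorem of Tian and Xu, because every derivation on $\A$ extends to an inner derivation on $\A^{\ast\ast}$. For conformal maps we have the following sharp statement.

\begin{theorem}\label{cs}
Let $\A$ be a unital $C^\ast$-algebra.
\begin{enumerate}
\item[(a)] All conformal maps from $\A$ into all $\A$-bimodules are Riccati maps if and only if $\A$ has no characters.
\item[(b)] All conformal maps from $\A$ into itself are Riccati maps if and only if $\A$ has no nonzero commutative closed ideal.
\end{enumerate}
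\end{theorem}

\begin{proof}
(a) If there are no characters, then $J(\A)$ is dense by Lemma~\ref{cstar}. Hence $J(\A)=\A$, and Theorem~\ref{ideal} applies. The converse is contained in Theorem~\ref{main}.

(b) The left and right annihilators of $\overline{J(\A)}$ coincide and form a closed ideal which embeds into $\A/\overline{J(\A)}$. If $\A$ has no nonzero commutative closed ideal, this annihilator is zero, and Theorem~\ref{ideal} applies with $X=\A$.

Conversely, let $z\neq0$ belong to a commutative closed ideal. Such an ideal is central, so $z[x,y]=[zx,y]=0$ and
$$
zx^3-zy^3=(x-y)z(x^2+xy+y^2).
$$
Thus $x\mapsto zx^3$ is conformal, but it is not a Riccati map.
\end{proof}

\begin{corollary}
Let $\A$ be a unital $C^\ast$-algebra without characters, for example an $AW^\ast$-algebra without abelian direct summand. Let $\mathcal B$ be any complex algebra containing $\A$ as a unital subalgebra. Then every conformal map from $\mathcal B$ into a $\mathcal B$-bimodule is a Riccati map, and every 2-local derivation from $\mathcal B$ into a $\mathcal B$-bimodule is a derivation.
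\end{corollary}

\begin{proof}
We have $1\in J(\A)\subset J(\mathcal B)$, so Theorem~\ref{ideal} and Corollary~\ref{ks} apply to all bimodules.

To justify the example we use the comparison theory of projections \cite{Berb}. A maximality argument gives orthogonal equivalent projections $e,f$ such that $g=1-e-f$ is abelian. As there is no abelian summand, $e$ has central cover $1$, and so $g\precsim e$. A character would vanish on $e$, $f$ and $g$, which is impossible.
\end{proof}

No topology on $\mathcal B$ or on the bimodule is required here. In particular, the corollary covers the algebras of measurable and locally measurable operators affiliated with a von Neumann algebra without abelian summand.

\begin{thebibliography}{99}

\bibitem{AAUN} Sh. Ayupov, F. Arzikulov, N. Umrzaqov, O. Nuriddinov, \textit{Description of 2-local derivations and automorphisms on finite dimensional Jordan algebras}, arXiv:1911.03194.

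\bibitem{AK1} Sh. Ayupov, K. Kudaybergenov, \textit{2-Local derivations on von Neumann algebras}, Positivity 19 (2015), 445--455.

\bibitem{AK2} Sh. Ayupov, K. Kudaybergenov, \textit{2-Local derivations on matrix algebras over semi-prime Banach algebras and on $AW^\ast$-algebras}, arXiv preprint, November 2014.

\bibitem{AKR} Sh. Ayupov, K. Kudaybergenov, I. Rakhimov, \textit{2-Local derivations on finite-dimensional Lie algebras}, Linear Algebra Appl. 474 (2015), 1--11.

\bibitem{Berb} S. K. Berberian, \textit{Baer $\ast$-rings}, Springer, 1972.

\bibitem{Ber} W. Bertram, \textit{Un th\'eor\`eme de Liouville pour les alg\`ebres de Jordan}, Bull. Soc. Math. France 124 (1996), 299--327.

\bibitem{Bre07} M. Bre\v{s}ar, \textit{Characterizing homomorphisms, derivations and multipliers in rings with idempotents}, Proc. Roy. Soc. Edinburgh Sect. A 137 (2007), 9--21.

\bibitem{Bre21} M. Bre\v{s}ar, \textit{Zero product determined algebras}, Birkh\"auser, 2021.

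\bibitem{GT} E. Gardella, H. Thiel, \textit{Zero-product balanced algebras}, arXiv:2210.07891.

\bibitem{GQS} V. Guillemin, D. Quillen, S. Sternberg, \textit{The classification of the irreducible complex algebras of infinite type}, J. Analyse Math. 18 (1967), 107--112.

\bibitem{HLAH} J. He, J. Li, G. An, W. Huang, \textit{Characterizations of 2-local derivations and local Lie derivations on some algebras}, arXiv:1611.01632.

\bibitem{Joh} B. E. Johnson, \textit{Local derivations on $C^\ast$-algebras are derivations}, Trans. Amer. Math. Soc. 353 (2001), 313--325.

\bibitem{Kad} R. V. Kadison, \textit{Local derivations}, J. Algebra 130 (1990), 494--509.

\bibitem{KS} S. Kowalski, Z. S{\l}odkowski, \textit{A characterization of multiplicative linear functionals in Banach algebras}, Studia Math. 67 (1980), 215--223.

\bibitem{LSz} M. Laczkovich, G. Sz\'ekelyhidi, \textit{Harmonic analysis on discrete Abelian groups}, Proc. Amer. Math. Soc. 133 (2005), 1581--1586.

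\bibitem{LS} D. R. Larson, A. R. Sourour, \textit{Local derivations and local automorphisms of $B(X)$}, Proc. Sympos. Pure Math. 51, Part 2 (1990), 187--194.

\bibitem{NP} M. Niazi, A. M. Peralta, \textit{Weak 2-local derivations on $\mathbb M_n$}, arXiv:1503.01346.

\bibitem{Sak} S. Sakai, \textit{$C^\ast$-algebras and $W^\ast$-algebras}, Springer, 1971.

\bibitem{Sem} P. \v{S}emrl, \textit{Local automorphisms and derivations on $B(H)$}, Proc. Amer. Math. Soc. 125 (1997), 2677--2680.

\bibitem{TX} Y. Tian, J. Xu, \textit{Local and 2-local rigidity on $C^\ast$-algebras}, arXiv:2612.09527.

\bibitem{ZL} J. H. Zhang, H. X. Li, \textit{2-Local derivations on digraph algebras}, Acta Math. Sinica (Chin. Ser.) 49 (2006).

\bibitem{Gr} \textit{The 2-local derivations of $C^\ast$-algebras and group algebras}, arXiv:2612.15620.

\end{thebibliography}

\end{document}
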